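\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Planar chemotaxis without logistic damping]
{On boundedness and blow-up in planar chemotaxis systems with predation or competition and no logistic damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider fully parabolic chemotaxis systems with any number of species and signals in a smooth bounded planar domain. We show that the bilinear losses caused by predation or competition prevent blow-up for all initial data, provided that every cycle of the signalling graph contains an interacting pair of species. No logistic damping, smallness, symmetry or sign condition on the sensitivities is needed, and the condition on cycles is sharp. In particular, the Lotka--Volterra system with indirect pursuit-evasion is globally solvable with no logistic damping at all, and its solutions are bounded whenever their masses are. This answers a question of Tang, Zheng and Ke. For kinetics of at most linear growth, including zero kinetics, we reach the same conclusion for radial solutions when every cycle contains a species that is only repelled.
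\end{abstract}

\maketitle

\section{Introduction and main results}

This paper is concerned with large classical solutions of the following chemotaxis system for $n$ species and $l$ signals:
\begin{equation}\label{sys}
\begin{cases}
\partial_t u_i=\nabla\cdot\big(d_i\nabla u_i-u_i\sum_{k}\chi_{ik}\nabla v_k\big)+f_i(u) &\text{in }\Omega\times(0,\infty),\\[0.1cm]
\tau_k\partial_t v_k=\Delta v_k-\beta_kv_k+\sum_{j}\alpha_{kj}u_j &\text{in }\Omega\times(0,\infty),\\[0.1cm]
\partial_\nu u_i=\partial_\nu v_k=0 &\text{on }\partial\Omega\times(0,\infty),\\[0.1cm]
(u_i,\ \tau_kv_k)=(u_{i0},\ \tau_kv_{k0}) &\text{in }\Omega\times\{0\}.
\end{cases}
\end{equation}
The domain $\Omega\subset\R^2$ is bounded, connected and smooth. The vector $u=(u_1,\dots,u_n)$ collects the population densities, and $v=(v_1,\dots,v_l)$ the signal concentrations. The constants satisfy $d_i,\beta_k>0$, $\tau_k,\alpha_{kj}\ge0$ and $\chi_{ik}\in\R$.

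Two special cases have received most of the attention. The first is the minimal Keller--Segel model
\begin{equation}\label{KS}
u_t=\nabla\cdot(\nabla u-u\nabla v),\qquad v_t=\Delta v-v+u.
\end{equation}
Its solutions are bounded if the mass is below $4\pi$ \cite{NSY}, but finite-time blow-up occurs in a disc \cite{HV}. A logistic source prevents blow-up \cite{OTYM}, and so do sources that are weaker by a logarithm \cite{Xi}. The second is the predator-prey system with indirect pursuit-evasion, which goes back to \cite{TTA}:
\begin{equation}\label{PE}
\begin{cases}
\partial_tu_1=\nabla\cdot(d_1\nabla u_1-\chi u_1\nabla v_2)+h_1(u_1)+au_1u_2,\\[0.1cm]
\partial_tu_2=\nabla\cdot(d_2\nabla u_2+\xi u_2\nabla v_1)+h_2(u_2)-bu_1u_2,\\[0.1cm]
\tau_j\partial_tv_j=\Delta v_j-v_j+u_j,\qquad j=1,2.
\end{cases}
\end{equation}
For positive $\chi,\xi,a,b$, the predator $u_1$ follows the odor of the prey $u_2$, and the prey flees from the odor of the predator. Other signs describe competitors that attract or repel each other.

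\textbf{For instantaneous signals ($\tau_1=\tau_2=0$)}, the signal equations can be substituted into $L^p$ estimates, and the signs of $\chi$ and $\xi$ can be exploited. Without kinetics, Tao and Winkler \cite{TW} proved boundedness in up to three dimensions if one of the two couplings is repulsive, and found blow-up if both are attractive. Predator-prey kinetics with logistic terms were treated in \cite{ATV,LTW}.

\textbf{For relaxing signals ($\tau_1,\tau_2>0$)}, this substitution fails, and the available results rest on smallness or on self-limitation. Without kinetics, and for mutual attraction, boundedness is known if both masses are small \cite{LW} or if their product is small \cite{LX}. Black \cite{Bl} treated competitors with logistic terms, and Le \cite{Le} showed that a sub-logistic source in one equation suffices when the kinetics are uncoupled. For predator-prey kinetics, Qi and Ke \cite{QK} required strong logistic damping. The best planar result we know is that of Tang, Zheng and Ke \cite{TZK}. They assume
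\begin{equation}\label{TZK}
h_1(s)=\lambda_1s-\mu_1s^2\ \text{ with }\mu_1>0,\qquad
\mu:=\liminf_{s\to\infty}\frac{-h_2(s)\ln s}{s^2}>0,
\end{equation}
together with a condition relating $\mu$ to the masses and sensitivities. They leave open the case of two sub-logistic sources, and they pose the following question.
\begin{itemize}
\item[(Q1)] How strong must the logistic damping be to prevent blow-up in \eqref{PE} in two dimensions?
\end{itemize}
We show that none is needed if $b>0$. The reason does not depend on there being two species, and it leads to a wider question.
\begin{itemize}
\item[(Q2)] Which kinetic interactions exclude blow-up in \eqref{sys}, and what can be said if there are none?
\end{itemize}

To state our answers, we fix a set $\K$ of unordered pairs $\{i,j\}$ of species, the \emph{interacting pairs}. We allow $i=j$, and $\K$ may be empty. For $s\in[0,\infty)^n$ put $|s|=\sum_is_i$ and $Q(s)=\sum_{\{i,j\}\in\K}s_is_j$. We assume that the $f_i$ are locally Lipschitz on $[0,\infty)^n$ and that, for some $A,c_1,\dots,c_n>0$,
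\begin{equation}\label{kin}
\begin{cases}
f_i(s)\ge0\ \text{ if }s_i=0,\qquad f_i(s)\le A\big(1+|s|+Q(s)\big),\\[0.1cm]
\sum_ic_if_i(s)\le A(1+|s|)-Q(s).
\end{cases}
\end{equation}
The initial data are nonnegative, with $u_{i0}\in C(\bar\Omega)$ and $\tau_kv_{k0}\in W^{1,\vartheta}(\Omega)$ for some $\vartheta>2$. We denote the maximal existence time by $T_m$ and the total mass by
\[
m(t)=\sum_i\|u_i(t)\|_{L^1}+\sum_k\tau_k\|v_k(t)\|_{L^1}.
\]

The \emph{signalling graph} has an arrow $j\to i$ if $\chi_{ik}\alpha_{kj}\ne0$ for some $k$, that is, if species $i$ senses a signal produced by species $j$. A \emph{cycle} consists of distinct species with $i_1\to\dots\to i_p\to i_1$, where $p\ge1$. We call it \emph{free} if there is no $\{i,j\}\in\K$ with both $i$ and $j$ on the cycle. We call species $i$ \emph{repelled} if $\chi_{ik}\le0$ for all $k$.

\begin{theorem}\label{main}
Under the above assumptions, the following statements hold.
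\begin{itemize}
\item[(A1)] [\textbf{Global existence and boundedness}] If no cycle is free, then $T_m=\infty$. Moreover, for every $M>0$ there is $C(M)>0$ such that every solution with $m(t_0)\le M$ satisfies
\begin{equation}\label{univ}
\|u(t)\|_{L^\infty}+\|\nabla v(t)\|_{L^\infty}^2\le\frac{C(M)}{(t-t_0)^3},\qquad t_0<t\le t_0+1.
\end{equation}
In particular, $u$ is bounded on $\Omega\times(0,\infty)$ whenever $m$ is bounded.
\item[(A2)] [\textbf{Concentration on a free cycle}] If $T_m<\infty$, then there are a free cycle $\Gamma$, a number $\eta>0$ and sequences $t_q\nearrow T_m$, $x_q\in\bar\Omega$ and $r_q\to0$ such that
\[
\int_{\Omega\cap B_{r_q}(x_q)}u_i(t_q)\ge\eta\qquad\text{for all }i\in\Gamma\text{ and all }q.
\]
\item[(A3)] [\textbf{Sharpness}] Let a directed graph on $\{1,\dots,n\}$ and a set $\K$ be given for which some cycle is free. Then there is a system \eqref{sys} with this signalling graph, with all $\tau_k=1$ and with \eqref{kin}, that has a solution in a disc with $T_m<\infty$.
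\item[(A4)] [\textbf{Radial solutions under repulsion}] Let $\Omega$ be a disc, let the data be radial, and let $|f_i(s)|\le A(1+|s|)$ for all $i$. If every cycle contains a repelled species, then $T_m=\infty$, and $u$ is bounded whenever $m$ is bounded.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
In \eqref{PE}, let $\tau_1,\tau_2\ge0$ and $a,\chi,\xi\in\R$. Let $h_1,h_2$ be locally Lipschitz with $h_i(0)\ge0$ and $h_i(s)\le A(1+s)$. If $b>0$, then every solution of the Neumann problem is global and classical, and $u$ is bounded whenever the masses are bounded. The latter holds if $\limsup_{s\to\infty}h_i(s)/s<0$ for $i=1,2$, and also if $h_1,h_2\le0$.

If instead $a=b=0$ and $h_1=h_2=0$, then all radial solutions in a disc are global and bounded, provided that $\xi\ge0$ or $\chi\le0$.
\end{corollary}

\begin{remark}[Scope of the results]\label{rem}\
\begin{itemize}
\item[(P1)] Corollary \ref{cor} answers (Q1). It removes \eqref{TZK} and the accompanying smallness condition. Global existence holds for the undamped Lotka--Volterra terms $h_i(s)=\lambda_is$. Boundedness holds for $h_i(s)=\lambda_is-\mu_is^{r_i}$ with any $\mu_i>0$ and $r_i>1$. Since $a$, $\chi$ and $\xi$ may have any sign, arbitrarily weak interspecific competition also removes the blow-up caused by mutual attraction.
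\item[(P2)] Condition \eqref{kin} holds for $f_i=s_i(\lambda_i+\sum_je_{ij}s_j)$ if there are $c_i>0$ with $c_ie_{ij}+c_je_{ji}<0$ whenever $(e_{ij},e_{ji})\neq(0,0)$. These pairs then form $\K$. This covers competition models and food chains. Logistic damping of species $i$ is the case $\{i,i\}\in\K$.
\item[(P3)] By (A4), the planar repulsive result of \cite{TW} extends to relaxing signals in the radial class. We do not settle the case of large nonradial data without kinetics. Nor does Theorem \ref{main} contain the results of \cite{Le,Xi}, where the kinetics have no quadratic term.
\end{itemize}
\end{remark}

The difficulty in (A1) is that the taxis terms are nonlocal. An entropy estimate produces $\int u_1^2$ and $\int u_2^2$, which the loss term $\int u_1u_2$ does not control. We use no entropy. Instead, we use that both the mass and $\iint Q(u)$ are scale invariant in the plane. A peak of height $r^{-2}$ in one species can only be built by a comparable peak, within distance $O(r)$, of a species that it senses. Following the arrows backwards, we find a whole cycle of such peaks. Diffusion forces them to overlap, so an interacting pair on the cycle consumes an amount of mass that does not depend on $r$. As the mass is finite, this can happen only finitely often.

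The paper is arranged as follows. Section 2 collects local existence, the mass balance and heat kernel bounds. Section 3 carries out the argument above and proves (A1)--(A3). Section 4 proves (A4) by rescaling and a Liouville theorem for ancient solutions. There we use the doubling argument of Pol\'a\v{c}ik, Quittner and Souplet \cite{PQS} and the idea of a minimal counterexample, as in Kenig and Merle \cite{KM}. Rescaling at the times of new maxima has recently been applied to other planar chemotaxis models in \cite{P1,P2}.

\section{Preliminaries on local solutions and the heat kernel}

Throughout, $\bar\tau=\max\{1,\tau_1,\dots,\tau_l\}$ and
\begin{gather*}
g_i=\sum_k\chi_{ik}\nabla v_k,\qquad w_k=\sum_j\alpha_{kj}u_j,\qquad N(t)=\max_i\|u_i(t)\|_{L^\infty},\\
D(t_0,t)=\int_{t_0}^t\int_\Omega\Big(Q(u)+\sum_i|f_i(u)|\Big).
\end{gather*}
The first lemma follows from the usual contraction argument; see \cite{BBTW,HW,TZK}.

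\begin{lemma}\label{local}
There are $T_m\in(0,\infty]$ and a unique nonnegative classical solution of \eqref{sys} on $\Omega\times(0,T_m)$ with $u\in C(\bar\Omega\times[0,T_m))$ and $\tau_kv_k\in L^\infty_{loc}([0,T_m);W^{1,\vartheta})$. If $T_m<\infty$, then $\limsup_{t\nearrow T_m}N(t)=\infty$. Radial data in a disc give a radial solution.
\end{lemma}

Next we record the $L^1$ control of the reaction terms, which is familiar from reaction-diffusion systems \cite{Pi}.

\begin{lemma}\label{mass}
There is $C>0$ such that, for $0\le t_0\le t<T_m$,
\[
m(t)+D(t_0,t)\le Ce^{C(t-t_0)}\big(1+m(t_0)\big).
\]
\end{lemma}
\begin{proof}
By \eqref{kin}, $y=\sum_ic_i\int_\Omega u_i$ satisfies $y'+\int_\Omega Q(u)\le C(1+y)$. This bounds $y$ and $\iint Q(u)$, and hence $\iint f_i^+(u)$ by \eqref{kin}. Integrating the equation for $u_i$ gives $\iint f_i^-(u)\le\iint f_i^+(u)+\int_\Omega u_i(t_0)$. Finally,
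$\tau_k\frac{d}{dt}\int_\Omega v_k+\beta_k\int_\Omega v_k=\int_\Omega w_k\le Cy$.
\end{proof}

We use the classical Gaussian bounds for the Neumann heat kernel $p(t,x,y)$ of $\Omega$. For the lower bound see \cite{CK}, and for the upper bounds see \cite{EI,GM}.

\begin{lemma}\label{kernel}
For every $T>0$ there is $C>0$ such that, for $0<t\le T$ and $x,y\in\bar\Omega$,
\begin{gather}
p(t,x,y)\ge C^{-1}t^{-1}e^{-C|x-y|^2/t},\label{low}\\
t^{-1/2}p+|\nabla_xp|+|\nabla_yp|\le Ct^{-3/2}e^{-|x-y|^2/(Ct)}.\label{up}
\end{gather}
\end{lemma}

The right side of \eqref{up} is at most a multiple of $(t+|x-y|^2)^{-3/2}$. By the semigroup property, $\nabla_xp$ is bounded for $t\ge1$. Therefore
\begin{equation}\label{upall}
e^{-\beta_kt}|\nabla_xp(t,x,y)|\le C(t+|x-y|^2)^{-3/2}\qquad\text{for all }t>0.
\end{equation}
We shall apply these bounds to the representations
\begin{equation}\label{repv}
v_k(t)=e^{(t/\tau_k)(\Delta-\beta_k)}v_k(0)+\int_0^{t/\tau_k}e^{\sigma(\Delta-\beta_k)}w_k(t-\tau_k\sigma)\,d\sigma
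\end{equation}
and, for $0<s<t$,
\begin{equation}\label{repu}
u_i(x,t)=\big(e^{d_i(t-s)\Delta}u_i(s)\big)(x)+\int_s^t\!\!\int_\Omega\big(u_ig_i\cdot\nabla_yp+f_i(u)\,p\big)\,dy\,d\sigma.
\end{equation}
In \eqref{repu}, $p=p(d_i(t-\sigma),x,y)$. If $\tau_k=0$, then the first term in \eqref{repv} is absent and the integral runs over $(0,\infty)$.

\section{Signalling cycles and boundedness vs blow-up}

In Lemmas \ref{drift}--\ref{barrier} we assume that $m(0)\le M$, and all time intervals are intersected with $[0,1]\cap[0,T_m)$. By Lemma \ref{mass}, $m(t)+D(0,t)\le C$ there. Constants depend on $M$, $\Omega$ and the coefficients, but not on the solution.

\subsection{Estimates on parabolic cylinders}
For $P=(x,t)$ and $\rho>0$ let
\[
Z_\rho(P)=\{(y,s)\in\bar\Omega\times[0,t]:\ |y-x|\le\rho,\ s\ge t-\bar\tau\rho^2\}.
\]
If $P'\in Z_\rho(P)$, then $Z_{\rho'}(P')\subset Z_{\rho+\rho'}(P)$. The first lemma says that a large signal gradient needs a nearby source.

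\begin{lemma}\label{drift}
For all $P=(x,t)$ with $t>0$ and all $\rho>0$,
\[
|\nabla v_k(P)|\le C\Big(\rho\sup_{Z_\rho(P)}w_k+\rho^{-1}+t^{-3/2}\Big).
\]
\end{lemma}
\begin{proof}
Differentiate \eqref{repv} and use \eqref{upall}. The first term contributes at most $Ct^{-3/2}$. In the second, the region where $\sigma\le\rho^2$ and $|y-x|\le\rho$ contributes at most
$C\sup_{Z_\rho(P)}w_k\int_0^{\rho^2}\sigma^{-1/2}d\sigma$. Outside this region the kernel is at most $C(\sigma+\rho^2)^{-3/2}$, so the mass bound gives a contribution of at most $C/\rho$.
\end{proof}

\begin{lemma}\label{short}
There are $C_1>0$ and $c_0\in(0,1]$ such that the following holds whenever $0<r\le s^{3/2}$.
\begin{itemize}
\item[(i)] If $t>s$ and $N\le2r^{-2}$ on $[s-\bar\tau r^2,t]$, then $|g_i|\le C/r$ in $\Omega\times[s,t]$. If moreover $t-s\le r^2$, then
\begin{equation}\label{shorteq}
u_i(t)\le e^{d_i(t-s)\Delta}u_i(s)+C_1\sqrt{t-s}\,r^{-3}.
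\end{equation}
\item[(ii)] If $N\le r^{-2}$ on $[s-\bar\tau r^2,s]$, then $N\le2r^{-2}$ on $[s,s+c_0r^2]$.
\end{itemize}
\end{lemma}
\begin{proof}
The bound on $g_i$ is Lemma \ref{drift} with $\rho=r$. Since $r\le1$, \eqref{kin} gives $f_i(u)\le Cr^{-4}$. So the integral in \eqref{repu} is at most $C\sqrt{t-s}\,r^{-3}+C(t-s)r^{-4}$, which proves (i). For (ii), take $c_0=\min\{1,(2C_1)^{-2}\}$. At a first time $t\in(s,s+c_0r^2]$ with $N(t)=2r^{-2}$, \eqref{shorteq} would give $N(t)\le\frac32r^{-2}$.
\end{proof}

\subsection{From a peak to a free cycle}
The next lemma is the central step. Its constants do not depend on the scale $r$.

\begin{lemma}\label{key}
There are $L\ge\bar\tau$ and $\eps,\delta,\eta\in(0,1)$, with $4L\eps^2\le1$, that have the following property. Let $P_0=(x_*,t_*)$ and $0<r\le\eps t_*^{3/2}$. Suppose that
\begin{equation}\label{hyp}
N\le r^{-2}\ \text{ on }[t_*/2,t_*],\qquad u_{i_0}(P_0)\ge\tfrac18r^{-2},\qquad D(t_*-Lr^2,t_*)\le\delta
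\end{equation}
for some $i_0$. Then there is a free cycle $\Gamma$ such that
\[
\int_{\Omega\cap B_r(x_*)}u_i(t_*)\ge\eta\qquad\text{for all }i\in\Gamma.
\]
\end{lemma}
\begin{proof}
We fix $L$ in Step 2 and $\eta$ in Step 4. Neither depends on $\eps$ or $\delta$, on which we impose finitely many upper bounds. Put $J=[t_*-Lr^2,t_*]$. The condition $4L\eps^2\le1$ gives $J\subset[3t_*/4,t_*]$ and $r\le(3t_*/4)^{3/2}$. Hence Lemma \ref{short}(i) applies on $J$, and $|g_i|\le C/r$ there, with $C$ independent of $L$.

\emph{Step 1: following one arrow.} Let $H\ge1$, and let $P=(x,t)$ be such that $Z_{2H^2r}(P)\subset\bar\Omega\times J$. We estimate the terms of \eqref{repu} with $s=t-H^2r^2$.

The first term is at most $C(Hr)^{-2}$, by \eqref{up} and the mass bound.

In the reaction term we use $f_i(u)\le Cr^{-4}$ for $\sigma>t-\sqrt\delta\,r^2$. For earlier times we use $p\le C/(\sqrt\delta\,r^2)$ and $\iint|f_i(u)|\le\delta$. So this term is at most $C\sqrt\delta\,r^{-2}$.

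In the taxis term, the region $|y-x|>Hr$ contributes at most
\[
C(Hr)^{-3}\cdot H^2r^2\cdot r^{-1}=CH^{-1}r^{-2},
\]
again by the mass bound. The region $|y-x|\le Hr$ contributes at most $CHr^{-1}\sup_{Z_{Hr}(P)}|g_i|$. If $\chi_{ik}\ne0$, then $w_k$ involves only species $j$ with $j\to i$. So Lemma \ref{drift} with $\rho=H^2r$ yields
\[
r\sup_{Z_{Hr}(P)}|g_i|\le C\Big(H^2r^2\max_{j\to i}\sup_{Z_{2H^2r}(P)}u_j+H^{-2}+\eps\Big),
\]
where an empty maximum is zero. Altogether,
\begin{equation}\label{arrow}
r^2u_i(P)\le C_2\Big(H^3r^2\max_{j\to i}\sup_{Z_{2H^2r}(P)}u_j+H^{-1}+H\eps+\sqrt\delta\Big),
\end{equation}
with $C_2\ge1$ independent of $H$, $L$, $\eps$ and $\delta$.

\emph{Step 2: closing a cycle.} Let $\theta_0=1/8$ and, for $0\le q<n$,
\[
H_q=\frac{4C_2}{\theta_q},\qquad\theta_{q+1}=\frac{\theta_q}{4C_2H_q^3}.
\]
Put $\theta=\theta_n$, $R=2\sum_{q<n}H_q^2$ and $L=\bar\tau R^2+1$. We require that $C_2(H_q\eps+\sqrt\delta)\le\theta_q/2$ for all $q<n$.

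If $u_{i_q}(P_q)\ge\theta_qr^{-2}$, then \eqref{arrow} with $H=H_q$ provides a species $i_{q+1}\to i_q$ and a point $P_{q+1}\in Z_{2H_q^2r}(P_q)$ with $u_{i_{q+1}}(P_{q+1})\ge\theta_{q+1}r^{-2}$. All the cylinders used lie in $Z_{Rr}(P_0)\subset\bar\Omega\times J$, so we can start from $P_0$ and do this $n$ times. Two of the species $i_0,\dots,i_n$ coincide. We thus obtain a cycle $\Gamma$ and, for each $i\in\Gamma$, a point $(x_i,t_i)\in Z_{Rr}(P_0)$ with
\[
u_i(x_i,t_i)\ge\theta r^{-2}.
\]

\emph{Step 3: each peak carries mass.} Let $\kappa=\min\{1,(\theta/2C_1)^2\}$ and $s_i=t_i-\kappa r^2\in J$. By \eqref{shorteq},
\[
\int_\Omega p(d_i\kappa r^2,x_i,y)u_i(y,s_i)\,dy\ge\frac\theta2r^{-2}.
\]
By \eqref{up} and the mass bound, the region $|y-x_i|>R'r$ contributes at most $C(R')^{-3}r^{-2}$. We fix $R'$ so that this is at most $\theta r^{-2}/4$. As the kernel is bounded by $C/(\kappa r^2)$, there is $\eta_1>0$ with
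\begin{equation}\label{localmass}
\int_{\Omega\cap B_{(R+R')r}(x_*)}u_i(s_i)\ge\eta_1\qquad\text{for all }i\in\Gamma.
\end{equation}

\emph{Step 4: the masses overlap.} Put $\mathcal B=\Omega\cap B_r(x_*)$. Since $\Omega$ is smooth, $|\mathcal B|\ge\omega r^2$ for some $\omega=\omega(\Omega)>0$. Let $i\in\Gamma$, let $t'\in[t_*-\kappa r^2/2,t_*]$, and let $E\subset\mathcal B$ be measurable with $|E|\ge|\mathcal B|/3$. For $s_i\le t<t'$ define
\[
\psi(t)=e^{d_i(t'-t)\Delta}\mathbf 1_E\in[0,1].
\]
Since $\psi_t=-d_i\Delta\psi$, integration by parts and Young's inequality give
\begin{align*}
\frac d{dt}\int_\Omega u_i\psi^2&=\int_\Omega u_i\big(2d_i|\nabla\psi|^2+2\psi g_i\cdot\nabla\psi\big)+\int_\Omega f_i(u)\psi^2\\
&\ge-Cr^{-2}\int_\Omega u_i\psi^2-\int_\Omega|f_i(u)|.
\end{align*}
We have $\kappa r^2/2\le t'-s_i\le Lr^2$. Hence \eqref{low} shows that $\psi(s_i)\ge c$ on $\Omega\cap B_{(R+R')r}(x_*)$, where $c>0$ does not depend on $r$, $t'$ or $E$. Integrating over $(s_i,t')$ and using \eqref{localmass} and \eqref{hyp}, we get
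\[
\int_Eu_i(t')\ge e^{-CL}c^2\eta_1-\delta.
\]
We put $\eta=\frac12\min\{1,e^{-CL}c^2\eta_1\}$ and require $\delta\le\eta$. Then
\begin{equation}\label{spread}
\int_Eu_i(t')\ge\eta\qquad\text{whenever }E\subset\mathcal B\text{ and }|E|\ge|\mathcal B|/3.
\end{equation}
The choice $E=\mathcal B$, $t'=t_*$ gives the asserted lower bound.

It remains to show that $\Gamma$ is free. By \eqref{spread}, the set where $u_i(t')<\eta/(\pi r^2)$ fills less than a third of $\mathcal B$. So for any $i,j\in\Gamma$, equal or not, we have $u_i(t')u_j(t')\ge\eta^2/(\pi r^2)^2$ on at least a third of $\mathcal B$. If $\{i,j\}\in\K$, integration over $t'$ yields
\[
D(t_*-Lr^2,t_*)\ge\frac{\kappa r^2}{2}\cdot\frac{\omega r^2}{3}\cdot\frac{\eta^2}{\pi^2r^4}=\frac{\kappa\omega\eta^2}{6\pi^2}.
\]
Our last requirement is that $\delta$ be smaller than this number. Then \eqref{hyp} excludes $\{i,j\}\in\K$.
\end{proof}

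\subsection{From $L^1$ to $L^\infty$}
If no cycle is free, Lemma \ref{key} says that every new peak increases $D$ by at least $\delta$. We turn this into a bound by means of a barrier that grows with $D$.

\begin{lemma}\label{barrier}
If no cycle is free, then there are $B,K>0$ such that
\[
N(t)<\Lambda(t):=Bt^{-3}e^{KD(0,t)}\qquad\text{for all }t\in(0,1]\cap(0,T_m).
\]
\end{lemma}
\begin{proof}
With the constants of Lemmas \ref{short} and \ref{key}, define $K$ and $B$ by
\[
e^{K\delta}=\max\{32,L/c_0\},\qquad B=\max\{\eps^{-2},\bar\tau e^{K\delta}\}.
\]
The inequality holds for small $t$. Suppose that it first fails at $t_*$, and put $r^{-2}=8\Lambda(t_*)$. Then $N(t_*)=r^{-2}/8$, and $N\le\Lambda\le r^{-2}$ on $[t_*/2,t_*]$. Also $r^2\le t_*^3/(8B)\le\eps^2t_*^3$. As there is no free cycle, Lemma \ref{key} forces
\[
D(s,t_*)>\delta,\qquad\text{where }s=t_*-Lr^2\ge\tfrac34t_*.
\]
Consequently
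\[
N\le\Lambda\le e^{-K\delta}r^{-2}=:\rho^{-2}\qquad\text{on }[t_*/2,s].
\]
The choice of $B$ gives $\bar\tau\rho^2\le t_*^3/8$. Hence $\rho\le s^{3/2}$ and $s-\bar\tau\rho^2\ge t_*/2$. The choice of $K$ gives $t_*-s\le c_0\rho^2$. Now Lemma \ref{short}(ii), with $\rho$ in place of $r$, yields $N(t_*)\le2\rho^{-2}\le r^{-2}/16$, a contradiction.
\end{proof}

\begin{proof}[Proof of (A1)]
We move the origin of time to $t_0$. Lemmas \ref{mass} and \ref{barrier} give $N(t)\le C(M)t^{-3}$ for $t\le1$, $t<T_m$. Lemma \ref{drift} with $\rho=t^{3/2}/\sqrt{2\bar\tau}$ then gives $|\nabla v_k(t)|\le C(M)t^{-3/2}$. This is \eqref{univ} for $t<T_m$. If $T_m$ were finite, the choice $t_0=\max\{0,T_m-1\}$ would bound $N$ near $T_m$, contrary to Lemma \ref{local}.
\end{proof}

\subsection{Finite time blow-up}
We now show that blow-up requires a free cycle, and that any free cycle can support it.

\begin{proof}[Proof of (A2)]
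After a shift of time we may assume that $T_m\le1$. By Lemma \ref{local}, there are $t_q\nearrow T_m$ with
\[
r_q^{-2}:=N(t_q)=\max_{[0,t_q]}N\to\infty.
\]
Let $x_q$ be a point where some $u_i(t_q)$ equals $N(t_q)$. Lemma \ref{mass} gives $D(0,T_m)<\infty$, so $D(t_q-Lr_q^2,t_q)\to0$. Thus Lemma \ref{key} applies at $(x_q,t_q)$ for large $q$. There are finitely many cycles, so $\Gamma$ is the same along a subsequence.
\end{proof}

\begin{proof}[Proof of (A3)]
We reduce the system to \eqref{KS}, as Lin and Xiang \cite{LX} did for two species. Let $\Gamma$ be a free cycle. Take $l=n$, $d_i=\tau_i=\beta_i=1$, $w_k=u_k$ and
\[
f_i(s)=-\sum_{j:\,\{i,j\}\in\K}s_is_j.
\]
Then \eqref{kin} holds with $c_i=1$. Choose $\chi_{ij}>0$ if $j\to i$ and $\chi_{ij}=0$ otherwise, normalized so that $\sum_{j\in\Gamma}\chi_{ij}=1$ for $i\in\Gamma$. By \cite{HV}, \eqref{KS} has a solution $(u,v)$ in a disc that blows up in finite time. Put $(u_i,v_i)=(u,v)$ for $i\in\Gamma$ and $(u_i,v_i)=(0,0)$ otherwise. Since $\Gamma$ is free, all reaction terms vanish, and these functions solve \eqref{sys}.
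\end{proof}

\section{Radial solutions under repulsion}

In this section the hypotheses of (A4) are in force, and $\Omega$ is centered at the origin. Then \eqref{kin} holds with $\K=\emptyset$. If (A4) fails, Lemmas \ref{local} and \ref{mass} give a radial solution such that
\begin{equation}\label{contra}
m(t)\le M\ \text{ on }[0,T_m),\qquad\sup_{[0,T_m)}N=\infty.
\end{equation}
We shall derive a contradiction. By counting disjoint rotated copies of a disc, every radial $w\ge0$ satisfies
\begin{equation}\label{rad}
\int_{B_\rho(x)}w\le C\frac{\rho}{|x|}\int w\qquad\text{for }x\ne0,\ \rho>0.
\end{equation}

\subsection{From unbounded solutions to ancient solutions}
Let $\Phi_\sigma$ be the heat kernel of $\R^2$. Let $\A$ be the set of bounded, continuous, nonnegative, radial $U=(U_1,\dots,U_n)$ on $\R^2\times(-\infty,0]$ that satisfy $\int|U(t)|\le M$ and are weak solutions of
\begin{equation}\label{anc}
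\begin{cases}
\partial_tU_i=\nabla\cdot(d_i\nabla U_i-U_iG_i),\\[0.1cm]
G_i(t)=\sum_{k,j}\chi_{ik}\alpha_{kj}\int_0^\infty\nabla\Phi_\sigma*U_j(t-\tau_k\sigma)\,d\sigma.
\end{cases}
\end{equation}
For $U\in\A$ we again write $N(t)=\max_i\|U_i(t)\|_{L^\infty}$. The integrand in \eqref{anc} is at most $C\min\{\sigma^{-1/2}N(t-\tau_k\sigma),\sigma^{-3/2}\}$. So $G_i$ is bounded, $U$ is uniformly H\"older continuous by interior regularity \cite[Chapter VI]{Li}, and each mass $\int U_i$ is constant in time. The set $\A$ and the masses are invariant under the rescalings
\[
U\mapsto\lambda^2U(\lambda x,t_0+\lambda^2t),\qquad\lambda>0,\ t_0\le0.
\]

\begin{lemma}\label{limit}
If \eqref{contra} holds, then $\A$ contains a nonzero element.
\end{lemma}
\begin{proof}
Choose increasing times $t_q>0$ with $r_q^{-2}:=N(t_q)=\max_{[0,t_q]}N\to\infty$, and points $x_q$ where $N(t_q)$ is attained. We apply Section 3 with the origin of time at $t_q-\ell$, where $\ell=\min\{1,t_1\}$. Since $\int_\Omega|f_i(u)|\le C$, Lemma \ref{key} applies for large $q$ and puts mass at least $\eta$ in $B_{r_q}(x_q)$. By \eqref{rad}, $|x_q|\le Cr_q$. By Lemma \ref{drift}, $|\nabla v_k|\le C/r_q$ on $[t_q-\ell/4,t_q]$.

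Define
\[
U^q(x,t)=r_q^2u(r_qx,t_q+r_q^2t),\qquad F_k^q(x,t)=r_q(\nabla v_k)(r_qx,t_q+r_q^2t).
\]
These functions are uniformly bounded on sets that exhaust $\R^2\times(-\infty,0]$, and the rescaled reaction terms are $O(r_q^2)$. By interior H\"older estimates, along a subsequence $U^q\to U$ locally uniformly and $F_k^q\to F_k$ weakly-$*$. The bound on $x_q$ gives $U\ne0$. The first equation in \eqref{anc} holds with drift $\sum_k\chi_{ik}F_k$, and
\[
\tau_k\partial_tF_k=\Delta F_k+\sum_j\alpha_{kj}\nabla U_j
\]
in the sense of distributions. Hence $F_k-\sum_j\alpha_{kj}\int_0^\infty\nabla\Phi_\sigma*U_j(t-\tau_k\sigma)d\sigma$ is a bounded ancient solution of a heat equation, or is bounded and harmonic if $\tau_k=0$. It is therefore constant in $x$. Being a radial vector field, it vanishes. So $U\in\A$.
\end{proof}

\begin{lemma}\label{decay}
There is $C_3>0$ such that $|x|^2|U|+|x||G_i|\le C_3$ for all $U\in\A$ and all $i$.
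\end{lemma}
\begin{proof}
Fix $T>0$. Put $\varrho(x)=\min\{|x|,T\}$ and $S=2+\sup\varrho^2|U|<\infty$. For $x\ne0$ and $\varrho=\varrho(x)$ we have, at all times,
\[
(|\nabla\Phi_\sigma|*U_j)(x)\le C\min\big\{S\varrho^{-2}\sigma^{-1/2}+\varrho^{-3},\ \ \sigma^{-1}\varrho^{-1},\ \ \sigma^{-3/2}\big\}.
\]
The first bound follows by splitting the convolution at distance $\varrho/2$, the second from \eqref{rad}, and the third from the mass bound. We use them for $\sigma$ in $(0,\varrho^2/S^2)$, $(\varrho^2/S^2,\varrho^2)$ and $(\varrho^2,\infty)$, respectively. This gives
\begin{equation}\label{logS}
|G_i(x,t)|\le\frac{C\ln S}{\varrho(x)}.
\end{equation}
With $\rho=\varrho(x)/(4\ln S)\le\varrho(x)/2$, it follows that $\rho|G_i|\le C$ in $B_\rho(x)$. The local maximum principle \cite[Chapter VI]{Li} and \eqref{rad} now yield
\[
U_i(x,t)\le\frac{C}{\rho^4}\int_{t-\rho^2}^t\int_{B_\rho(x)}U_i\le\frac{C}{\rho|x|}\le\frac{C\ln S}{\varrho(x)^2}.
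\]
So $S\le2+C\ln S$, which bounds $S$ independently of $U$ and $T$. We conclude by letting $T\to\infty$, also in \eqref{logS}.
\end{proof}

\subsection{An ancient solution of least mass}
We have the following compactness property.
\begin{itemize}
\item[($*$)] Let $U^q\in\A$ satisfy $N\le2$ on $[-q,0]$ and $N(0)\ge1/2$. Then a subsequence converges locally uniformly to a nonzero element of $\A$.
\end{itemize}
Indeed, the drifts are uniformly bounded on bounded time intervals, so the $U^q$ are locally equicontinuous. The drifts converge pointwise by dominated convergence. The limit is nonzero because, by Lemma \ref{decay}, $N(0)$ is attained in a fixed disc.

Let $\mu$ be the infimum of $\int|U|$ over all nonzero $U\in\A$. Every such $U$ can be rescaled so that $N\le1$ and $N(0)\ge1/2$. By ($*$) and Fatou's lemma, the infimum is attained. We fix a minimizer $U$ and put
\[
\mu_j=\int U_j,\qquad\lambda(t)=N(t)^{-1/2}.
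\]
The function $\lambda$ is finite, continuous and bounded away from zero.

\begin{lemma}\label{tight}
We have $\displaystyle\lim_{R\to\infty}\ \sup_{t\le0}\int_{|x|>R\lambda(t)}|U(t)|=0$.
\end{lemma}
\begin{proof}
Otherwise there are $t_q\le0$ such that, with $\lambda_q=\lambda(t_q)$, the mass of $U(t_q)$ outside $B_{2q\lambda_q}(0)$ stays bounded away from zero. Start with $s=t_q$. If some $s'\in[s-q\lambda(s)^2,s]$ has $N(s')>2N(s)$, replace $s$ by $s'$ and repeat. Since $N$ is bounded, this stops at a time $s_q\in[t_q-2q\lambda_q^2,t_q]$ with $\lambda(s_q)\le\lambda_q$.

The rescalings of $U$ by $\lambda(s_q)$ at time $s_q$ satisfy the hypotheses of ($*$). Their limit has mass at least $\mu$. So, along a subsequence, the mass of $U(s_q)$ outside $B_{q\lambda_q}(0)$ tends to zero. Let $\zeta$ be a standard cutoff equal to $1$ on $B_{q\lambda_q}(0)$ and supported in $B_{2q\lambda_q}(0)$. Lemma \ref{decay} gives $|\frac d{dt}\int U_j\zeta|\le C(q\lambda_q)^{-2}$. Hence $\int|U|\zeta$ changes by at most $C/q$ between $s_q$ and $t_q$, a contradiction.
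\end{proof}

\subsection{Escape of the repelled species}
Every species $i$ with $\mu_i>0$ receives an arrow from some $j$ with $\mu_j>0$. Otherwise $G_i=0$, and $U_i$ would be an ancient solution of the heat equation with finite mass, hence zero. So the species with positive mass contain a cycle. From now on, $i$ is a repelled species on this cycle. Then $\mu_i>0$ and
\[
\gamma:=-\frac1{8\pi d_i}\sum_{k,j}\chi_{ik}\alpha_{kj}\mu_j>0.
\]

Define $\rho_0$ by $4\pi\rho_0^2=\mu_i/2$. For $R\ge2\rho_0$, let $\phi_R$ be the bounded radial function that vanishes for $|x|\le\rho_0$ and satisfies
\[
\phi_R'(\rho)=\min\big\{(\rho/R)^{C_3/d_i},\ (\rho/R)^{-1-\gamma}\big\}\qquad\text{for }\rho>\rho_0.
\]
For $U$ or any of its rescalings, put $\mathcal L=d_i\Delta+G_i\cdot\nabla$, so that $\frac d{dt}\int U_i\phi_R=\int U_i\mathcal L\phi_R$. The singular part of $\mathcal L\phi_R$ on $|x|=\rho_0$ is nonnegative. By direct computation and Lemma \ref{decay},
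\begin{equation}\label{Lphi}
\mathcal L\phi_R\ge d_i\frac{\phi_R'}{|x|}\ \ \text{ if }\rho_0<|x|<R,\qquad
\mathcal L\phi_R=(x\cdot G_i-d_i\gamma)\frac{\phi_R'}{|x|}\ \ \text{ if }|x|>R.
\end{equation}
Moreover, the choice of $\rho_0$ ensures that
\begin{equation}\label{start}
\int U_i\phi_R\ge\frac{\mu_i}2\phi_R(2\rho_0)>0\qquad\text{at any time at which }N=1.
\end{equation}

\begin{lemma}\label{window}
For every $L\ge1$ there is a rescaling $U^L$ of $U$ whose function $\lambda_L=N^{-1/2}$ satisfies
\begin{equation}\label{slow}
\lambda_L(-L)=1,\qquad\lambda_L(s-\sigma)^2\le2+\sigma/L\quad\text{for }s\in[-L,0],\ \sigma\ge0.
\end{equation}
\end{lemma}
\begin{proof}
We first show that $\lambda(t)^2=o(|t|)$ as $t\to-\infty$. By \eqref{Lphi} and Lemma \ref{decay}, $\mathcal L\phi_{2\rho_0}\ge-C\phi_{2\rho_0}$. Rescaling by $\lambda(t)$ and using \eqref{start}, we obtain
\[
\int U_i(x,0)\,\phi_{2\rho_0}\big(x/\lambda(t)\big)\,dx\ge c\,e^{-C|t|/\lambda(t)^2}\qquad\text{for all }t<0.
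\]
If $|t|/\lambda(t)^2$ stayed bounded along a sequence $t\to-\infty$, then $\lambda(t)\to\infty$ along it. The left side would tend to zero and the right side would not.

Given $s_0<0$, we can therefore maximize $\lambda(s)^2-|s-s_0|/L$ over $s\le0$. At a maximum point $t$ we have $\lambda(t)^2\ge|t-s_0|/L$ and
\[
\lambda(s)^2\le\lambda(t)^2+|s-t|/L\qquad\text{for all }s\le0.
\]
The first inequality shows that $t\to-\infty$ as $s_0\to-\infty$. So we can arrange that $t+L\lambda(t)^2\le0$. Then the function
\[
U^L(x,s)=\lambda(t)^2U\big(\lambda(t)x,\ t+\lambda(t)^2(s+L)\big)
\]
satisfies $\lambda_L(-L)=1$ and $\lambda_L(s)^2\le1+|s+L|/L$, which gives \eqref{slow}.
\end{proof}

On the long time interval just found, the memory of the signals does not affect the far field, which points outwards.

\begin{lemma}\label{far}
There is $R\ge\max\{1,2\rho_0\}$ such that the drift of $U_i^L$ satisfies
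\[
x\cdot G_i^L(x,s)\ge2d_i\gamma\qquad\text{for }L\ge R,\ |x|\ge R,\ s\in[-L,0].
\]
\end{lemma}
\begin{proof}
Let $L_q\to\infty$, $|x_q|\to\infty$ and $s_q\in[-L_q,0]$ be arbitrary. By symmetry we may assume that $x_q=|x_q|e$ for a fixed unit vector $e$. Put
\[
\hat U^q(y,s)=|x_q|^2U^{L_q}\big(|x_q|y,\ s_q+|x_q|^2s\big).
\]
By \eqref{slow}, the corresponding scale satisfies $\hat\lambda_q(s)^2\le2|x_q|^{-2}+|s|/L_q\to0$ for each $s\le0$. Lemma \ref{tight} is invariant under rescaling. So $\hat U_j^q(s)$ converges, against bounded continuous functions, to $\mu_j$ times the Dirac mass at the origin. By Lemma \ref{decay} and the mass bound,
\[
(|\nabla\Phi_\sigma|*\hat U_j^q(s))(e)\le C\min\{\sigma^{-1/2},\sigma^{-3/2}\}.
\]
Since $\int_0^\infty e\cdot\nabla\Phi_\sigma(e)\,d\sigma=-1/(2\pi)$, dominated convergence in \eqref{anc} gives
\[
x_q\cdot G_i^{L_q}(x_q,s_q)=e\cdot\hat G_i^q(e,0)\to-\frac1{2\pi}\sum_{k,j}\chi_{ik}\alpha_{kj}\mu_j=4d_i\gamma.
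\]
As the sequences were arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of (A4)]
Assume \eqref{contra}, so that the minimizer $U$ exists by Lemma \ref{limit}. Take $R$ from Lemma \ref{far}, let $L\ge R$, and put $\phi=\phi_R$ and $y(s)=\int U_i^L(s)\phi$. By \eqref{Lphi} and Lemma \ref{far},
\begin{equation}\label{ode}
y'(s)\ge d_i\min\{1,\gamma\}\int_{|x|>\rho_0}U_i^L(s)\frac{\phi'}{|x|}\qquad\text{on }(-L,0).
\end{equation}
With \eqref{start}, this gives $y\ge y_0:=\mu_i\phi(2\rho_0)/2$ on $[-L,0]$. On this interval $\lambda_L\le\sqrt2$. Hence Lemma \ref{tight} provides $R''>R$, independent of $L$, such that the region $|x|>R''$ contributes at most $y_0/2$ to $y(s)$. Therefore
\[
\int_{\rho_0<|x|<R''}U_i^L(s)\ge\frac{y_0}{2\|\phi\|_{L^\infty}}.
\]
Now \eqref{ode} shows that $y'\ge c$ on $(-L,0)$, with $c>0$ independent of $L$. So $cL\le y(0)\le\mu_i\|\phi\|_{L^\infty}$, which is false for large $L$. Thus \eqref{contra} is impossible.
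\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $b>0$, then \eqref{kin} holds with $\K=\{\{1,2\}\}$, $c_1=1$ and $c_2=(1+|a|)/b$. The only possible cycle is $1\to2\to1$, and it is not free. So (A1) applies. The function $y=\int_\Omega(u_1+c_2u_2)$ satisfies
\[
y'\le\int_\Omega\big(h_1(u_1)+c_2h_2(u_2)\big).
\]
The two stated conditions on $h_1,h_2$ give $y'\le C-cy$ and $y'\le0$, respectively. In both cases $y$ is bounded, and integrating the signal equations then bounds $m$.

Without kinetics the masses of $u_1$ and $u_2$ are conserved. Species $2$ is repelled if $\xi\ge0$, and species $1$ is repelled if $\chi\le0$. So the last assertion follows from (A4).
\end{proof}

\end{document}
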